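\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{{\bf Definition}}[section]
\newtheorem{eg}[defn]{{\bf Example}}
\newtheorem{lemma}[defn]{{\bf Lemma}}
\newtheorem{theo}[defn]{{\bf Theorem}}
\newtheorem{cor}[defn]{{\bf Corollary}}
\newtheorem{remark}[defn]{{\bf Remark}}
\newtheorem{conj}[defn]{{\bf Conjecture}}
\newtheorem{qn}[defn]{{\bf Question}}

\newcommand{\lk}{{\rm lk}}
\newcommand{\st}{{\rm st}}
\newcommand{\skel}{{\rm skel}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf On neighborly triangulations and face numbers of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\medskip
\centerline{\sc Abstract}
\medskip

{\small A triangulated manifold in which any $k+1$ vertices span a face is $(k-1)$-connected. We show that in
large dimensions there is no other restriction on its topology: for $k\geq 2$ and $d\geq 2k^2+11k+3$, every closed
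$(k-1)$-connected pl $d$-manifold has a $(k+1)$-neighborly triangulation on $n$ vertices for every sufficiently
large $n$.

More generally, we prove a $g$-theorem for the $k$-skeleta of the triangulations of such a manifold $M$. There is
a constant $\gamma$ such that an integer vector $(1,g_1,\dots,g_{k+1})$ with $g_{k+1}\geq\gamma$ begins the
$g$-vector of a triangulation of $M$ if and only if it is an M-vector. For $k=1$ the corresponding statements are
due to Walkup and Swartz.}

\medskip
\hrule

\section{Introduction}

All manifolds, balls and spheres below are piecewise linear (pl), and all triangulations are combinatorial. A
simplicial complex is {\em $l$-neighborly} if each set of $l$ vertices is a face. For a $d$-dimensional complex
with $f_i$ faces of dimension $i$ (and $f_{-1}=1$), put
$$
g_j=\sum_{i=0}^{j}(-1)^{j-i}\binom{d+2-i}{j-i}f_{i-1}.
$$
The vectors $(g_0,\dots,g_{k+1})$ and $(f_0,\dots,f_k)$ determine each other. An {\em M-vector} counts, degree by
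degree, the members of a non-empty set of monomials which is closed under taking divisors. By the $g$-theorem
\cite{bl,ad,pp}, the vectors $(g_0,\dots,g_{\lfloor (d+1)/2\rfloor})$ of triangulated $d$-spheres are exactly the
M-vectors of this length.

Which manifolds have $(k+1)$-neighborly triangulations? These triangulations have the largest possible
$k$-skeleton, and they are the setting for the tightness criteria of Bagchi and Datta \cite{bd1,bd2}. Since the
$k$-skeleton of a simplex is $(k-1)$-connected, the manifold has to be $(k-1)$-connected. For $k=1$, this is the
only condition in dimensions $d\geq 3$. Walkup \cite{wa} proved that every closed connected 3-manifold has
2-neighborly triangulations, and that its triangulations realize all the M-vectors $(1,g_1,g_2)$ with $g_2$ large
enough. Sarkaria \cite{sa} gave further constructions in dimensions 3 and 4, and Swartz \cite{sw} extended Walkup's
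theorem to all $d\geq 3$. For $k\geq 2$, the examples we know of in the literature are spheres and various
individual manifolds (see, for instance, \cite{ku,kl}).

Here we extend the theorem of Walkup and Swartz to every $k$, in all but finitely many dimensions for each $k$. Let
$k\geq 2$ and let $M$ be a closed manifold of dimension
$$
d\geq 2k^2+11k+3 .
$$
We prove that $M$ has a $(k+1)$-neighborly triangulation if and only if it is $(k-1)$-connected. In that case, the
vectors $(g_0,\dots,g_{k+1})$ with large last entry which arise from triangulations of $M$ are precisely the
M-vectors with large last entry (Theorem \ref{main}). Each of them is realized by a triangulation of $M$ which has
the same $k$-skeleton as a $(k+1)$-stellated sphere in the sense of \cite{bd1}. For instance, every closed simply
connected manifold of dimension at least 33 has 3-neighborly triangulations.

The difficulty is that the vertices added in order to create one face give rise to many new non-faces. Walkup
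avoids this by finding a stacked ball through all the vertices, and coning it off. Our first step is an analogue
for faces with at most $k$ vertices: we construct a ball whose boundary contains all such faces, including those
created during the construction (Theorem \ref{ball}). Repeating this in links, we gather these faces in the star of
a single simplex with $2k+3$ vertices. In the second step, we alter the link of this simplex so that the absent
faces appear one after another. Each auxiliary vertex, once it has served its purpose, is transferred to a cyclic
polytope which is a join factor of a vertex-link. There it acquires all the faces it needs. This step owes its idea
to the sewing and lifting constructions of neighborly polytopes by Shemer \cite{sh} and Padrol \cite{pa}. The other
M-vectors are then obtained from the shellable balls of Billera and Lee \cite{bl}.

The last section has examples and questions. The theorem fails for $d=2k$. We expect it to hold for all
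$d\geq 2k+1$, but our proof does not reach that range.

\section{Ball moves and neighborly triangulations}

Throughout, $k\geq 2$ is fixed. A face is {\em small} if it has at most $k$ vertices; this includes the empty face.
For a finite set $\alpha$, we write $\overline{\alpha}$ for the complex of all its subsets and $\partial\alpha$ for
the complex of its proper subsets. Links, closed stars and joins are denoted by $\lk$, $\st$ and $\ast$. The cyclic
$j$-polytope with $n$ vertices is $C(n,j)$. A complex and its geometric carrier are often denoted by the same
letter. If $\sigma$ is a non-empty face of a closed combinatorial $m$-manifold, its {\em dual cell} $D(\sigma)$
consists of the points whose largest barycentric coordinate is attained at every vertex of $\sigma$. It is a ball
of dimension $m-\dim(\sigma)$.

We use the basic facts of pl topology from \cite{rs}. In particular, a regular neighborhood of a collapsible
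polyhedron in a manifold is a ball. We also need the following results.

\begin{enumerate}
\item[(F1)] (Wall \cite{wl}.) A closed $(k-1)$-connected manifold of dimension at least $\max(6,k+3)$ has a handle
decomposition with one 0-handle and no handles of index $1,\dots,k-1$.

\item[(F2)] (Benedetti \cite{be}.) Suppose a combinatorial manifold is decomposed into handles which are
subcomplexes, $c_i$ of them of index $i$. Then each sufficiently high iterated barycentric subdivision has an
acyclic matching of its faces (a discrete Morse function \cite{fo}) with $c_i$ critical faces of dimension $i$.

\item[(F3)] (Adiprasito and Benedetti \cite{ab1}.) Each sufficiently high iterated barycentric subdivision of a
combinatorial ball is shellable. Hence it collapses onto its boundary after a facet is removed.

\item[(F4)] (Gale \cite{ga}.) For $r\geq 1$, there is a family of $r+2k+1$ points in $\RR^r$ which has at least
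$k+1$ members in every open half-space with the origin on its boundary.

\item[(F5)] (\cite[Chapter 5]{rs}.) For $e\geq 2k+2$, any two pl embeddings of a complex of dimension at most $k$
in the $e$-sphere are ambient isotopic.

\item[(F6)] (The relative Alexander theorem of Turaev and Viro \cite[Theorem 3.2.B]{tv}.) Two triangulations of a
pure polyhedron which agree on a subpolyhedron $Q$ are related by stellar subdivisions and their inverses, none of
which changes the triangulation of $Q$.
\end{enumerate}

\begin{defn}
{\rm Let $X$ be a closed combinatorial $m$-manifold. Let $A$ be an $(m+1)$-ball such that $B=A\cap X$ is an
$m$-ball in $\partial A$, and let $B'$ be the complementary ball in $\partial A$. The {\em ball move} along $A$
replaces $B$ by $B'$ in $X$. Successive ball moves along $A_1,\dots,A_n$, starting from $X$, form a {\em chain} if
each $A_i$ meets $X\cup A_1\cup\cdots\cup A_{i-1}$ only in the ball being replaced. The {\em trace} of the chain is
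$X\cup A_1\cup\cdots\cup A_n$.}
\end{defn}

Ball moves preserve the pl type. A bistellar move is a ball move along a simplex. The stellar subdivision at a face
$\beta$, with new vertex $u$, is the ball move along $u\ast\st(\beta)$.

\begin{lemma}\label{link}
Let $\rho$ be a non-empty face of a closed combinatorial manifold $X$. Suppose the ball move along $A$ replaces $B$
by $B'$ in $\lk_X(\rho)$, and that $A\cap X=B$. Then there is a ball move on $X$ which performs this move on the
link of $\rho$. The faces gained lie in $\overline{\rho}\ast A$ and include all faces of $A$ outside $B$. The faces
lost are the sets $\rho\cup\sigma$ with $\sigma$ an interior face of $B$.
\end{lemma}

\noindent {\bf Proof.} The ball $\overline{\rho}\ast A$ meets $X$ in $\overline{\rho}\ast B$. The move along it
replaces $\overline{\rho}\ast B$ by $(\overline{\rho}\ast B')\cup(\partial\rho\ast A)$. \hfill $\Box$

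\bigskip

The next theorem takes the place of Walkup's spanning stacked ball.

\begin{theo}\label{ball}
Let $X_0$ be a closed $(k-1)$-connected combinatorial manifold of dimension $m\geq 2k^2+9k+1$. Then there are a
chain of ball moves from $X_0$ to a manifold $X'$, and an $m$-ball $T\subseteq X'$, such that $X_0$ is an induced
subcomplex of the trace and every small face of the trace belongs to $\partial T$.
\end{theo}

\noindent {\bf Proof.} Subdivide stellarly all the faces of $X_0$ which are not small, in order of decreasing size,
and call the result $X$. Every small face of the trace of this chain belongs to $X$, and $X_0$ is induced in this
trace. So it is enough to prove the theorem for $X$.

The {\em rank} of a new vertex of $X$ is the size of the face which it subdivides. Every facet of $X$ has exactly
one vertex of each of the ranks $k+1,\dots,m+1$. Put $l=k(k+1)+1$. The number of ranks is $m+1-k\geq 2(l+3k)$. So
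we may color the vertices red and blue in such a way that each facet has at least $l+3k$ vertices of each color.
Call a face {\em large} if it has at least $l$ vertices of each color. All faces of codimension at most $3k$ are
large. For $\sigma\in X$, put
$$
Z_\sigma=\bigcup\{D(\tau)\,:\,\tau\supseteq\sigma,\ \tau\mbox{ large}\},\qquad Z=Z_\emptyset .
$$

\noindent {\em Claim 1.} The polyhedron $Z$ has a triangulation $\mathcal Z$, with the dual cells in $Z$ as
subcomplexes, such that for each small face $\alpha$ of $X$ there is a collapsible subcomplex $C_\alpha$ with
$$
\skel_{k-|\alpha|-1}(Z_\alpha)\subseteq C_\alpha\subseteq\skel_{k-|\alpha|}(Z_\alpha).
$$

Fix a small face $\alpha$. Let $L=\lk_X(\alpha)$, which is $X$ or a sphere, and put $r=m-|\alpha|-3k$. At least
$r+2k+1$ ranks do not occur in $\alpha$. Assign to $r+2k+1$ of them the points given by (F4). Send the vertices of
$L$ having these ranks to the corresponding points, and send the other vertices of $L$ anywhere in $\RR^r$. After a
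small generic perturbation of the images, extend linearly to $\phi\colon L\to\RR^r$.

Let $G$ be the set of faces $\eta$ of $L$ with $0\in\phi(\eta)$. By (F4), $G$ contains all faces of codimension at
most $k$. By genericity, all members of $G$ have codimension at most $3k$, and $\phi^{-1}(0)$ is a closed
$3k$-manifold with one cell for each member of $G$. Its barycentric subdivision is the order complex of $G$, which
triangulates
$$
Y_\alpha=\bigcup_{\eta\in G}D(\alpha\cup\eta)\subseteq Z_\alpha .
$$
Now $Y_\alpha$ is a subcomplex of the dual cell decomposition of $L$, and it contains the $k$-skeleton of that
decomposition. Thus $Y_\alpha$ is a closed $(k-1)$-connected $3k$-manifold, and $Z_\alpha$ is obtained from it by
attaching dual cells of dimension greater than $k$.

Decompose each $Y_\alpha$ into handles as in (F1). Triangulate $Z$ so that all these handles and all the dual cells
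in $Z$ are subcomplexes, and let $\mathcal Z$ be a sufficiently high iterated barycentric subdivision. Use (F2) on
$Y_\alpha$, and (F3) on the other cells of $Z_\alpha$ in order of increasing dimension. This gives an acyclic
matching on $Z_\alpha$ with one critical vertex and no critical faces of dimension $1,\dots,k-1$. Put
$j=k-|\alpha|$. If $j=0$, take for $C_\alpha$ any vertex of $Z_\alpha$. Otherwise, let $C_\alpha$ consist of
$\skel_{j-1}(Z_\alpha)$ and the $j$-faces which are matched with $(j-1)$-faces. The matching restricts to
$C_\alpha$ with a single critical face, so $C_\alpha$ is collapsible. This proves Claim 1. Note that
$C_\alpha\subseteq C_{\alpha'}$ whenever $\alpha'\subseteq\alpha$.

\medskip

\noindent {\em Thickening the complexes $C_\alpha$.} Let $z_v$ denote the barycentric coordinates with respect to
$\mathcal Z$, and put $\varepsilon=1/(m+2)$. Cut the simplices of $\mathcal Z$ along the hyperplanes
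$z_v=\varepsilon$. Triangulate the resulting cell complex without new vertices, and call the result $\mathcal Z'$.
For small $\alpha$, put
$$
R_\alpha=\{z\in Z_\alpha\,:\,\{v: z_v>\varepsilon\}\in C_\alpha\}.
$$
This is a non-empty subcomplex of $\mathcal Z'$, and $R_\alpha\subseteq R_{\alpha'}$ for $\alpha'\subseteq\alpha$.
Each vertex of $\mathcal Z'$ has exactly one coordinate greater than $\varepsilon$. So a point in a simplex of
$\mathcal Z'$ with $j$ vertices has at most $j$ such coordinates. Hence
\begin{equation}\label{absorb}
\mbox{each simplex of $\mathcal Z'$ in $Z_\alpha$ with at most $k-|\alpha|$ vertices lies in $R_\alpha$.}
\end{equation}
For $z\in Z_\alpha$, let $\psi_\alpha(z)$ be the maximum of $\min_{v\in\eta}z_v$ over the simplices $\eta$ of
$\mathcal Z$ which lie in $Z_\alpha$ but not in $C_\alpha$. Then $C_\alpha=\psi_\alpha^{-1}(0)$ and
$R_\alpha=\psi_\alpha^{-1}[0,\varepsilon]$. The function $\psi_\alpha$ is linear on the simplices of the
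barycentric subdivision of $\mathcal Z$ in $Z_\alpha$. Its value at each barycenter is either $0$ or greater than
$\varepsilon$.

\medskip

\noindent {\em A triangulation of $X\times[0,1]$.} List the non-empty faces of $X$ with at most $k+1$ vertices as
$\beta_1,\beta_2,\dots$, in order of decreasing size. Starting from $X^{(0)}=X$, let $X^{(i)}$ be the stellar
subdivision of $X^{(i-1)}$ at $\beta_i$, with the new vertex $u_{\beta_i}$ at the barycenter. (To subdivide a
vertex is to rename it.) Lift the vertices of $X$ to height $0$ and the vertices $u_\beta$ to height $1$. Then each
$X^{(i)}$ becomes the graph of a function on $X$, and the region between two consecutive graphs is the cone
$u_{\beta_i}\ast\st_{X^{(i-1)}}(\beta_i)$. The last function is the constant $1$. So these cones form a
triangulation $\Gamma$ of $X\times[0,1]$.

Write the faces of $\Gamma$ as $\alpha\cup\xi$, with $\alpha$ at height $0$ and $\xi$ at height $1$. The {\em
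support} of such a face is the smallest $\sigma\in X$ for which it lies in $\sigma\times[0,1]$. This is the union
of $\alpha$ and the faces $\beta$ with $u_\beta\in\xi$. Therefore
\begin{equation}\label{support}
\mbox{the support of a small face of $\Gamma$ has fewer than $l$ vertices.}
\end{equation}
Let $\alpha=\beta_i$ be a non-empty small face of $X$. For $\sigma\supseteq\alpha$, let $L_\alpha(\sigma)$ be the
complex of all $\xi$ at height $1$ such that $\alpha\cup\xi$ is a face of $\Gamma$ with support contained in
$\sigma$. The faces of $X$ with $|\alpha|+1$ vertices are subdivided before $\alpha$, so
$\lk_{X^{(i-1)}}(\alpha)$ lies at height $1$. A face $\alpha\cup\xi$, once created, persists until $\alpha$ is
subdivided. Thus the union of the complexes $L_\alpha(\sigma)$ is the cone
$u_\alpha\ast\lk_{X^{(i-1)}}(\alpha)$. Since $X^{(i-1)}$ is a subdivision of $X$ with $\alpha$ as a face,
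pseudo-radial projection identifies this cone with the cone over $\lk_X(\alpha)$. It takes $L_\alpha(\sigma)$ to
the cone over the simplex $\sigma\setminus\alpha$.

\medskip

\noindent {\em The chain of moves.} Consider the polyhedron
$$
N=\bigcup_{\sigma\in X}\sigma\times\cone(Z_\sigma)\ \subseteq\ X\times\cone(Z).
$$
Write its points as $(x,h,z)$, where $h\in[0,1]$ is the cone coordinate and $z$ is ignored when $h=0$. The part
$h=0$ is identified with $X$. The polyhedron $N$ is divided into convex cells. These are the faces of $X$ and the
joins
$$
\alpha\ast(\xi\times\delta),
$$
where $\xi\neq\emptyset$, $\alpha\cup\xi$ is a face of $\Gamma$, with support $\sigma$ say, and $\delta$ is a
non-empty simplex of $\mathcal Z'$ in $Z_\sigma$. Such a cell consists of the points with $(x,h)$ in the simplex
$\alpha\cup\xi$ and $z\in\delta$. Triangulate this cell complex without new vertices. Then $X$ is an induced
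subcomplex of $N$.

Starting from $X$, attach the $(m+1)$-balls $A_\tau=\tau\times\cone(D(\tau))$, for $\tau$ large, in order of
decreasing size of $\tau$. The ball $A_\tau$ meets the part already built in the $m$-ball
$\tau\times\cone(\partial D(\tau))$. If $\tau$ is a facet, this is just $\tau$. Otherwise it is the union of the
pieces $\tau\times\cone(D(\tau'))$, where $\tau'\supset\tau$ has one more vertex. Each such piece became exposed
when $A_{\tau'}$ was attached, and it lies in no ball other than $A_\tau$ and $A_{\tau'}$. So we have a chain of
ball moves with trace $N$. The pieces exposed at the end are the tops $\tau\times D(\tau)$ at height $1$, and the
sides $\sigma\times\cone(D(\tau))$ where $\sigma$ has codimension one in $\tau$ and is not large. Hence the chain
ends at
\begin{equation}\label{end}
X'=\{(x,h,z)\in N\,:\, h=1,\mbox{ or $x$ lies in a face of $X$ which is not large}\}.
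\end{equation}

\smallskip

\noindent {\em The ball $T$.} Call a face of $X$ {\em admissible} if it has fewer than $l$ red vertices. Define
subcomplexes of $N$, at height $1$, by
$$
F_\emptyset=\bigcup_{\sigma\in X}\sigma\times Z_\sigma,\qquad
F_\alpha=\bigcup_{\sigma\supseteq\alpha\ {\rm admissible}}L_\alpha(\sigma)\times Z_\sigma
\quad(\alpha\neq\emptyset\mbox{ small}).
$$
Let $q\colon F_\alpha\to Z_\alpha$ be the projection, and put $\Lambda_\alpha=q^{-1}(R_\alpha)$. Then
$\Lambda_\alpha\subseteq\Lambda_{\alpha'}$ for $\alpha'\subseteq\alpha$. By (\ref{end}),
$\overline{\alpha}\ast\Lambda_\alpha$ is a subcomplex of $X'$.

\medskip

\noindent {\em Claim 2.} For each small face $\alpha$ of $X$, $\Lambda_\alpha$ is a ball of dimension
$m-|\alpha|$.

\smallskip

We first show that $F_\alpha$ is a manifold (with boundary) of this dimension. Take a point of $Z_\alpha$, interior
to $D(\tau)$ say. Near this point, $X$ has pl coordinates in
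$$
\RR^{m+1-|\tau|}\times\{w\in\RR_{\geq 0}^{\tau}\,:\,\min_v w_v=0\}.
$$
Here $w_v$ is the largest barycentric coordinate minus the coordinate at $v$. The dual cells which meet this
neighborhood are the sets $D(\sigma)=\{w:w_v=0\mbox{ for }v\in\sigma\}$ with $\sigma\subseteq\tau$. On the first
factor of $F_\alpha$, use coordinates $s\in\RR_{\geq 0}^{\tau\setminus\alpha}$. For $\alpha=\emptyset$ these are
the barycentric coordinates on $\tau$, and $\sum s_v=1$. For $\alpha\neq\emptyset$ they are the coordinates on the
cone $L_\alpha(\tau)$, and $\sum s_v\leq 1$.

On $F_\alpha$, we have $w_v=0$ for $v\in\alpha$ and $s_vw_v=0$ for $v\in\tau\setminus\alpha$. So $s$ and $w$ are
the positive and negative parts of the vector $y=s-w\in\RR^{\tau\setminus\alpha}$. The remaining conditions are
that $\alpha\cup\{v:y_v\geq 0\}$ is large and, if $\alpha\neq\emptyset$, that $\alpha\cup\{v:y_v>0\}$ is
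admissible. Suppose $\alpha$ has $a$ red and $b$ blue vertices. Let $\mu(y)$ be the $(l-a)$-th largest red
coordinate of $y$, let $\nu(y)$ be the $(l-b)$-th largest blue coordinate, and put $p(y)=\sum\max(y_v,0)$. Then
$F_\alpha$ is locally the product of $\RR^{m+1-|\tau|}$ with
$$
\{\mu\geq 0,\ \nu\geq 0,\ p=1\}\ \mbox{ if }\alpha=\emptyset,\qquad
\{\mu=0,\ \nu\geq 0,\ p\leq 1\}\ \mbox{ if }\alpha\neq\emptyset .
$$
Adding a constant to all the red coordinates adds this constant to $\mu$, and likewise for $\nu$. So the cones
$\{\mu\geq 0,\nu\geq 0\}$ and $\{\mu=0,\nu\geq 0\}$ are pl half-spaces, of codimensions $0$ and $1$. The generic
level sets and sublevel sets of a pl function on a manifold are manifolds. As $p$ is positively homogeneous, all
its positive levels are equivalent under scaling. Thus $F_\alpha$ is a manifold of dimension $m-|\alpha|$.

Next, $q^{-1}(C_\alpha)$ is collapsible. Indeed, it is the union of the sets $P_\delta\times\delta$, for
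$\delta\in C_\alpha$, where $P_\delta$ is the fiber of $q$ over the interior of $\delta$. These fibers are
simplices if $\alpha=\emptyset$, and cones with apex $u_\alpha$ otherwise. So each of them is collapsible, and for
$\delta'\subseteq\delta$ the fiber $P_{\delta'}$ collapses onto its face or subcone $P_\delta$. Suppose an
elementary collapse removes $\delta$ and its free face $\delta'$. To lift it, first collapse
$P_{\delta'}\times\delta'$ onto $(P_\delta\times\delta')\cup(P_{\delta'}\times\partial\delta')$, and then collapse
$P_\delta\times\delta$ from the side $P_\delta\times\delta'$. In this way $q^{-1}(C_\alpha)$ collapses to a single
fiber, and then to a point.

Finally, divide $F_\alpha$ into product cells, using the barycentric subdivision of $\mathcal Z$ in the second
factor. The function $\psi_\alpha\circ q$ is linear on these cells, and its values at the vertices are $0$ or
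greater than $\varepsilon$. Hence $\Lambda_\alpha=(\psi_\alpha\circ q)^{-1}[0,\varepsilon]$ is a regular
neighborhood of $q^{-1}(C_\alpha)$ in $F_\alpha$. This proves Claim 2.

\medskip

Now put
$$
T=\bigcup_{\alpha\in X\ {\rm small}}\overline{\alpha}\ast\Lambda_\alpha\ \subseteq X'.
$$
Add these $m$-balls in order of increasing size of $\alpha$, beginning with $\Lambda_\emptyset$. Since
$\Lambda_\alpha\subseteq\Lambda_{\alpha'}$ for $\alpha'\subseteq\alpha$, each of them meets the union of the
earlier ones exactly in the $(m-1)$-ball $\partial\alpha\ast\Lambda_\alpha$. This ball lies in the boundary of
both, because $X'$ is an $m$-manifold. So $T$ is an $m$-ball.

Let $\alpha\cup\lambda$ be a small face of $N$, with $\alpha$ at height $0$ and $\lambda$ at height $1$. Let $\xi$
and $\delta$ be the two projections of $\lambda$. Each has at most $k-|\alpha|$ vertices. By (\ref{support}), the
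support $\sigma$ of $\alpha\cup\xi$ has fewer than $l$ vertices, so it is admissible. By (\ref{absorb}),
$\delta\subseteq R_\alpha$. Hence $\alpha\cup\lambda\in\overline{\alpha}\ast\Lambda_\alpha\subseteq T$.

It remains to see that this face is on the boundary of $T$. Choose a large face $\tau\supseteq\sigma$ with
$\delta\subseteq D(\tau)$, and let $\sigma'$ consist of $\sigma$ and all the red vertices of $\tau$. Then $\sigma'$
is not admissible. It is not large either, as it has fewer than $l$ blue vertices. So the ball
$\sigma'\times\cone(D(\tau))$ lies in $X'$, its interior is disjoint from $T$, and it contains $\alpha\cup\lambda$.
Therefore $\alpha\cup\lambda\in\partial T$. \hfill $\Box$

\begin{remark}
{\rm In the language of \cite{bd1,mn}, the ball $T$ and the closure of its complement in $X'$ are both
$(m-k)$-stacked. Adiprasito and Benedetti \cite{ab2} characterize the manifolds with boundary which have a
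$j$-stacked triangulation, in terms of handle decompositions. That result applies to each of the two pieces
separately. In Theorem \ref{ball} the two triangulations agree along the common boundary, and no small face is lost
on the way from $X_0$ to $X'$. The last property allows us to iterate.}
\end{remark}

\begin{cor}\label{star}
Let $M$ be a closed $(k-1)$-connected manifold of dimension $d\geq 2k^2+11k+3$. Then $M$ has a triangulation in
which the star of some face with $2k+3$ vertices contains all the small faces.
\end{cor}

\noindent {\bf Proof.} In the situation of Theorem \ref{ball}, extend the chain by the move along $c\ast T$, where
$c$ is a new vertex. Then all small faces of the trace lie in $c\ast\partial T$, which is the star of $c$ in the
final manifold. Applied to any triangulation of $M$, this gives a triangulation with all small faces in the star of
one vertex.

Suppose that all small faces of a triangulation $X$ of $M$ lie in the star of $\rho$, where
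$1\leq|\rho|\leq 2k+2$. The sphere $S=\lk_X(\rho)$ has dimension $d-|\rho|\geq 2k^2+9k+1$. Take an extended chain
for $S$ as above, with its new vertices outside $X$, and let $N$ be its trace. Every face of $N$ outside $S$
contains a new vertex, so Lemma \ref{link} applies to each move of the chain in turn. The small faces of the
resulting triangulation of $M$ lie in $\overline{\rho}\ast N$, and hence in the star of $\rho\cup\{c\}$. The result
follows by induction. \hfill $\Box$

\bigskip

We now turn to the creation of the absent faces. Given a finite set $W$, call the vertices outside $W$ {\em
temporary}. We consider two kinds of steps from one sphere to another.
\begin{enumerate}
\item[(A)] Replace the star of a temporary vertex $v$ by a ball which has the same boundary, does not contain $v$,
and meets the antistar of $v$ only in this boundary.
\item[(B)] Subdivide stellarly a $k$-dimensional face contained in $W$, using a temporary vertex.
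\end{enumerate}
In a sequence of such steps, each vertex introduced is required to be different from all the vertices used
earlier.

\begin{lemma}\label{path}
Let $e\geq 2k+2$. Let $E$ be an $e$-sphere with vertex set $V$, and let $\mathcal F$ be a family of $(k+1)$-subsets
of $V$ which includes all the $k$-dimensional faces of $E$. Let $E^*$ be a $k$-neighborly $e$-sphere with vertex
set $W\supseteq V$, having no face in $\mathcal F$. Then there is a sequence $E=E_0,E_1,\dots,E_n=E^*$ of steps
{\rm (A)} and {\rm (B)} such that
\begin{enumerate}
\item[$(a)$] each $(k+1)$-subset of $W$ belongs to $\mathcal F$ or to some $E_i$, and
\item[$(b)$] if a subset of $W$ belongs to $E_{i+1}$ but not to $E_i$, then it contains no member of $\mathcal F$
and belongs to none of $E_0,\dots,E_i$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof.} Let $K$ be a complex of dimension at most $k$ whose vertex set $V(K)$ lies between $V$ and
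$W$. Let ${\mathcal E}(K)$ be the class of $e$-spheres whose faces contained in $W$ are exactly the faces of $K$.
This class is non-empty. Indeed, the boundary of a cyclic $(e+1)$-polytope on $V(K)$ contains $K$, and we may
subdivide all its other faces in order of decreasing size.

Any two members $S$, $S'$ of ${\mathcal E}(K)$ are connected by steps (A) within ${\mathcal E}(K)$, up to the names
of the temporary vertices. To see this, let $Q$ be the $e$-skeleton of the simplex on $V(K)$. The complexes
$S\cup Q$ and $S'\cup Q$ are pure, and $S\cap Q=K=S'\cap Q$. By (F5), there is a pl homeomorphism between them
which is the identity on $Q$. By (F6), they are related by stellar subdivisions at faces outside $Q$, and inverses
of these. At each stage, the facets outside $Q$ form a member of ${\mathcal E}(K)$. A face outside $Q$ contains a
temporary vertex $v$. So a subdivision at such a face becomes a step (A) when $v$ is given a new name. An inverse
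subdivision is a step (A) at the vertex which it removes.

Suppose $K\cup\{\beta\}$ is another such complex, where $\beta\notin K$. Subdividing $\beta$ in a member of
${\mathcal E}(K\cup\{\beta\})$, with a temporary vertex, gives a member of ${\mathcal E}(K)$. The reverse is a step
(A). So from any member of ${\mathcal E}(K)$ we can reach ${\mathcal E}(K\cup\{\beta\})$, and $\beta$ is the only
subset of $W$ which becomes a face on the way.

We construct the sequence in four stages. First, subdivide all the $k$-dimensional faces of $E$, to reach
${\mathcal E}(\skel_{k-1}(E))$. Second, add one at a time, in order of increasing size, all the absent subsets of
$W$ of size at most $k+1$ which are not in $\mathcal F$. This ensures $(a)$. Third, subdivide those $(k+1)$-sets
just added which are not in $E^*$, to reach ${\mathcal E}(\skel_k(E^*))$. Subdividing all the $(k+1)$-dimensional
faces of $E^*$ gives another member of this class. So, fourth, pass to this member and undo these subdivisions.

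Subsets of $W$ become faces only in the second and fourth stages. None does so twice, and none contains a member of
$\mathcal F$. None is a face of $E$, since the small faces of $E$ are never removed and its other faces contain
members of $\mathcal F$. This proves $(b)$. \hfill $\Box$

\begin{theo}\label{neighborly}
Let $M$ be a closed $(k-1)$-connected manifold of dimension $d\geq 2k^2+11k+3$. Then $M$ has a $(k+1)$-neighborly
triangulation with a face $\rho$ whose link is the boundary of a cyclic $(2k+1)$-polytope on all the vertices
outside $\rho$.
\end{theo}

\noindent {\bf Proof.} Take the triangulation given by Corollary \ref{star}, and subdivide its distinguished face
with a new vertex $c$. We get a triangulation $X_0$ of $M$ in which $\lk(c)=\Sigma_0\ast E$. Here
$\Sigma_0=\partial C(2k+3,2k+2)$ is the boundary of a simplex, and $E$ is a sphere of dimension $e=d-2k-3$. Every
small face of $X_0$ lies in the star of $c$. Let $V$ be the vertex set of $E$, and let $\mathcal F$ be the family
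of $k$-dimensional faces of $X_0$ contained in $V$. Put
$$
E^*=\partial\Delta\ast\partial C(2|V|+1,2k+1),
$$
where $\Delta$ is a simplex of dimension $e-2k$. The vertices of the cyclic polytope in even positions are the
members of $V$, and all other vertices of $E^*$ are new. The sphere $E^*$ is $k$-neighborly. By Gale's evenness
condition, each of its faces has at most $k$ vertices in $V$. Let $W$ be its vertex set, and take the sequence
$E_0,\dots,E_n$ from Lemma \ref{path}, with all temporary vertices outside $X_0$.

\medskip

\noindent {\em Claim.} There are triangulations $X_1,\dots,X_n$ of $M$ such that, for $0\leq i\leq n$,
\begin{enumerate}
\item[(1)] $\lk_{X_i}(c)=\Sigma_i\ast E_i$, where $\Sigma_i$ is the boundary of a cyclic $(2k+2)$-polytope, and
this link contains all vertices of $X_i$ other than $c$;
\item[(2)] each face of $X_i$ with all its vertices in $E_i$ either belongs to $E_i$, or contains a subset of $W$
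which belongs to no $E_j$ with $j\geq i$;
\item[(3)] if $i>0$, every face of $X_{i-1}$ not containing $c$ is a face of $X_i$.
\end{enumerate}

A face of $X_0$ which is contained in $V$ but is not in $E$ cannot be small. So it contains a member of
$\mathcal F$, and by Lemma \ref{path}\,$(b)$ it belongs to no $E_j$. Thus (2) holds for $i=0$. Suppose $X_i$ has
been constructed, where $i<n$. We obtain $X_{i+1}$ by ball moves in the link of $c$, using Lemma \ref{link}, so
that (3) is automatic.

If $E_{i+1}$ comes from a step (B) at $\beta$, with new vertex $u$, we move along
$u\ast\Sigma_i\ast\st_{E_i}(\beta)$ and put $\Sigma_{i+1}=\Sigma_i$. The faces of
$E_i\cup(u\ast\st_{E_i}(\beta))$ outside $E_{i+1}$ contain $\beta$, which never becomes a face again. So (1) and
(2) persist.

Suppose that $E_{i+1}$ comes from a step (A) at $v$. Let $L$ and $R$ be the link and the antistar of $v$ in $E_i$.
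Then $E_i=R\cup(v\ast L)$ and $E_{i+1}=R\cup B$, where $R$ and $B$ are balls meeting in their common boundary $L$.
Add $v$ to the cyclic polytope as one more point on the moment curve, and let $\Sigma_{i+1}$ be the new boundary.
The facets of $\Sigma_i$ visible from $v$ form a ball $\Theta$. If $\Theta'$ is the complementary ball in
$\Sigma_i$, then $\Sigma_{i+1}=\Theta'\cup(v\ast\partial\Theta)$. We make two moves:
\begin{eqnarray*}
\mbox{along } v\ast\Theta\ast R, && \mbox{replacing }\ \Theta\ast E_i\ \mbox{ by }\ v\ast\partial\Theta\ast R,\\
\mbox{along } v\ast\Theta'\ast B, && \mbox{replacing }\ v\ast\Theta'\ast L\ \mbox{ by }\ \Sigma_{i+1}\ast B.
\end{eqnarray*}
After the first move the link of $c$ is $(\Sigma_{i+1}\ast R)\cup(v\ast\Theta'\ast L)$. After the second it is
$\Sigma_{i+1}\ast E_{i+1}$.

We must check that the faces to be added are not already present. Each face added by the first move contains
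$\{v\}\cup\sigma$ for some $\sigma\in R\setminus L$. This set is not in $E_i$. If it were in $X_i$, then by (2) it
would contain a subset of $W$ which is not in $E_i$. That is impossible, since $v\notin W$ and $\sigma\in E_i$.
Each face added by the second move contains some $\sigma\in B\setminus L$. Such a set is not added by the first
move. If it has a vertex outside $E_i$, then this vertex is not in $X_i$. Otherwise, $\sigma\notin X_i$ by (2),
since $\sigma\in E_{i+1}\setminus E_i$. So Lemma \ref{link} applies to both moves.

The added faces with all their vertices in $E_{i+1}$ belong to $R\cup B$, and the faces of $E_i$ not containing $v$
belong to $R$. Hence (2) persists. This proves the claim.

\medskip

The triangulation $X_n$ is $(k+1)$-neighborly. Indeed, the $(k+1)$-subsets of $W$ are faces by (3) and Lemma
\ref{path}\,$(a)$. Any other set of $k+1$ vertices is a face of $c\ast\Sigma_n\ast E^*$, since $\Sigma_n$ is
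$(k+1)$-neighborly and $E^*$ is $k$-neighborly.

It remains to produce the face $\rho$. The link of $c$ is the boundary of the free sum of three cyclic polytopes
(one of them the simplex $\Delta$), each of dimension at least $2k+1$. Realize them on moment curves, with all
parameters distinct, so that each of the three uses a parameter very close to each of $1,\dots,2k+2$. Their
projections to the first $2k+1$ coordinates then have a common interior point. Form the free sum about interior
points lying over this point. We obtain a $d$-polytope $P$ with $\partial P=\lk(c)$, and a linear map from $P$ onto
a cyclic $(2k+1)$-polytope which is bijective on vertices.

Choose coordinates in which this map is the projection to the first $2k+1$ coordinates, and perturb the vertices of
$P$ generically. For $2k+1\leq j\leq d$, let $P_j$ be the projection of $P$ to the first $j$ coordinates. Each
$P_j$ is simplicial. For $j>2k+1$, the upper facets of $P_j$ form a ball $H_j$ with boundary $\partial P_{j-1}$.
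Since $P_{2k+1}$ is cyclic, all the $P_j$ are $k$-neighborly and have the same vertices.

Start with $\rho=\{c\}$ and $j=d$. Suppose we have a $(k+1)$-neighborly triangulation of $M$ in which
$\lk(\rho)=\partial P_j$ contains all the vertices outside $\rho$, where $j>2k+1$. Take a new vertex $c'$, and use
Lemma \ref{link} to move along $c'\ast H_j$ in the link of $\rho$. The link of $\rho\cup\{c'\}$ is now
$\partial P_{j-1}$. No interior face of $H_j$ is small, so every face lost has at least $k+2$ vertices. Every set
of $k+1$ vertices containing $c'$ lies in the star of $\rho\cup\{c'\}$. So the new triangulation is again
$(k+1)$-neighborly. Continuing until $j=2k+1$, we get the result. \hfill $\Box$

\bigskip

We can now prove the main result.

\begin{theo}\label{main}
Let $k\geq 2$, and let $M$ be a closed manifold of dimension $d\geq 2k^2+11k+3$. The following are equivalent.
\begin{enumerate}
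\item[$(i)$] $M$ is $(k-1)$-connected.
\item[$(ii)$] $M$ has a $(k+1)$-neighborly triangulation.
\item[$(iii)$] $M$ has a $(k+1)$-neighborly triangulation on $n$ vertices for every sufficiently large $n$.
\item[$(iv)$] There is a number $\gamma$ such that an integer vector $g=(1,g_1,\dots,g_{k+1})$ with
$g_{k+1}\geq\gamma$ equals $(g_0(X),\dots,g_{k+1}(X))$ for some triangulation $X$ of $M$ if and only if $g$ is an
M-vector.
\end{enumerate}
\end{theo}

\noindent {\bf Proof.} A $d$-dimensional complex with $t+d+2$ vertices is $(k+1)$-neighborly exactly when
$g_j=\binom{t+j-1}{j}$ for $j\leq k+1$. These numbers count all the monomials in $t$ variables. So
$(iv)\Rightarrow(iii)$. The implication $(iii)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(i)$ holds because
the $k$-skeleton of a simplex is $(k-1)$-connected. We prove $(i)\Rightarrow(iv)$.

The ``only if\," part of $(iv)$ is a consequence of known results, and needs no threshold. Let $X$ triangulate $M$.
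Over a suitable field of characteristic 2, its vertex-links have the Lefschetz property \cite{ad,pp}. Let
$\mathcal A$ be a generic Artinian reduction of the face ring of $X$, and let $\omega$ be a generic linear form.
The reduced homology of $M$ vanishes below degree $k$. So Schenzel's formula gives
$\dim{\mathcal A}_j=g_0(X)+\cdots+g_j(X)$ for $j\leq k+1$. By Novik and Swartz \cite{ns}, the socle of $\mathcal A$
vanishes in degrees at most $k$, and multiplication by $\omega$ is injective in these degrees. Hence
$g_j(X)=\dim({\mathcal A}/\omega{\mathcal A})_j$ for $j\leq k+1$. By Macaulay's theorem, these numbers form an
M-vector.

For the ``if\," part, take $X$ and $\rho$ from Theorem \ref{neighborly}, with $\lk(\rho)=\partial C(n,2k+1)$ on the
vertices $1,\dots,n$. Put $t=n-2k-2$ and $\gamma=\binom{t+k}{k+1}$. As $|\rho|=d-2k$, the complex $X$ has $t+d+2$
vertices. So, for $j\leq k+1$, $g_j(X)$ is the number of monomials of degree $j$ in $x_1,\dots,x_t$.

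Let $g$ be an M-vector with $g_{k+1}\geq\gamma$. Let $\mathcal O$ consist of the first $g_j$ monomials of degree
$j$ in $x_1,x_2,\dots$, for $0\leq j\leq k+1$, in the order which compares the exponents of the last variables
first. By Macaulay's theorem, $\mathcal O$ is closed under taking divisors. So it contains the set
${\mathcal O}_0$ of all monomials of degree at most $k+1$ in $x_1,\dots,x_t$.

We recall the construction of Billera and Lee \cite{bl}, in the form given by Kalai \cite{ka}. Put $x_0=1$, and
write each member of $\mathcal O$ as $x_{a_1}\cdots x_{a_{k+1}}$ with $0\leq a_1\leq\cdots\leq a_{k+1}$. Associate
with it the sets
$$
F=\bigcup_{j=1}^{k+1}\{a_j+2j-1,\,a_j+2j\},\qquad \beta=\{a_j+2j\,:\,a_j>0\}.
$$
The sets $F$ are the facets of a $(2k+1)$-ball $B$. Any linear extension of the componentwise order on the vectors
$(a_j)$ is a shelling of $B$, and $\beta$ is the minimal new face when $F$ is added. Note that $|\beta|$ is the
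degree of the monomial. The facets coming from ${\mathcal O}_0$ may be placed first. They are the lower facets of
$C(n,2k+2)$, and they form a ball $B_0$ with $\partial B_0=\lk_X(\rho)$.

Add the remaining facets one at a time. Each addition changes the boundary of the ball by the bistellar move
$F\setminus\beta\mapsto\beta$ (cf. \cite[Lemma 2.3]{bd1}). Here $a_{k+1}>t$, so $\beta$ contains a vertex greater
than $n$, which is not in the original $X$. Since $\beta$ is in no earlier facet either, it is not a face of the
current triangulation of $M$. So we can perform the bistellar move $\rho\cup(F\setminus\beta)\mapsto\beta$ on this
triangulation, and the link of $\rho$ remains the boundary of the growing ball. The move has index $|\beta|-1$. It
increases $g_{|\beta|}$ by one and leaves the other numbers among $g_0,\dots,g_{k+1}$ unchanged. At the end, these
numbers count the members of $\mathcal O$, as required. \hfill $\Box$

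\begin{remark}
{\rm The same bistellar moves take the $(k+1)$-neighborly sphere $\partial(\overline{\rho}\ast B_0)$ to
$\partial(\overline{\rho}\ast B)$. So the final triangulation of $M$ has the same $k$-skeleton as
$\partial(\overline{\rho}\ast B)$. This sphere depends only on $d$ and $g$. It bounds a $(k+1)$-shelled ball, and
hence it is $(k+1)$-stellated \cite[Corollary 2.4]{bd1}.}
\end{remark}

\section{Examples and questions}

\begin{eg}[Projective spaces and Lie groups]
{\rm For $k=2,3,4$, Theorem \ref{main} applies from the dimensions $33$, $54$ and $79$ respectively. Thus
$\mathbb{C}P^n$ has 3-neighborly triangulations for $n\geq 17$, the group $SU(n)$ has 4-neighborly triangulations
for $n\geq 8$, and $\mathbb{H}P^n$ has 5-neighborly triangulations for $n\geq 20$. In each case no triangulation is
more neighborly, since these manifolds have non-zero homology in degrees $2$, $3$ and $4$ respectively.}
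\end{eg}

\begin{eg}[The threshold depends on the manifold]
{\rm By \cite[Theorem 5.4]{mn} and the Lefschetz property of spheres, each triangulation of a closed
$(k-1)$-connected manifold of dimension $d\geq 2k+1$ satisfies $g_{k+1}\geq\binom{d+2}{k+1}\beta_k$, where
$\beta_k$ is the $k$-th Betti number modulo 2. So, for the connected sum of $b$ copies of $S^k\times S^{d-k}$, an
integer threshold $\gamma$ in Theorem \ref{main} must be at least $\binom{d+2}{k+1}b$.}
\end{eg}

\begin{eg}[Dimension $2k$]
{\rm A $(k+1)$-neighborly closed $2k$-manifold with $n$ vertices satisfies
$\binom{n-k-2}{k+1}=\binom{2k+1}{k+1}\beta_k$ (see \cite{ku}). So its topology determines $n$, and statement
$(iii)$ of Theorem \ref{main} never holds for $d=2k$. Statement $(ii)$ may fail as well. The equation
$\binom{n-4}{3}=30$ has no solution, so the connected sum of three copies of $\mathbb{C}P^2$ has no 3-neighborly
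triangulation.}
\end{eg}

The quadratic term in our bound on $d$ has a single source, namely the estimate (\ref{support}). We do not believe
that it reflects a real obstruction, and we propose:

\begin{conj}
Theorem $\ref{main}$ holds for all $d\geq 2k+1$.
\end{conj}

For $d=2k+1$ and $d=2k+2$, the numbers $g_0,\dots,g_{k+1}$ and the Euler characteristic determine all the face
numbers. In these dimensions the conjecture would therefore describe entire face vectors, whereas Theorem
\ref{main} describes only $f_0,\dots,f_k$. The first case left open is that of simply connected 5-manifolds.

Our moves do not keep the vertex-links $k$-stellated. So the construction does not supply members of the class
${\mathcal W}_k(d)$ of manifolds with $k$-stellated vertex-links, to which the tightness criteria of \cite{bd1,bd2}
apply.

\begin{qn}
{\rm For fixed $k\geq 2$ and $d\geq 2k$, does ${\mathcal W}_k(d)$ have infinitely many $(k+1)$-neighborly
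members\,?}
\end{qn}

\end{document}
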